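\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{{\mathbb R}^3}
\newcommand{\bS}{{\mathbb S}^2}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\dt}{\delta}
\newcommand{\Dt}{\Delta}
\newcommand{\Ld}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\title{\Large Strong convergence to equilibrium and sharp rates for the
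spatially homogeneous Boltzmann equation for Fermi-Dirac particles
with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for Fermi-Dirac particles
with soft potentials $-4\le\gm<0$, with or without angular cutoff, at any
temperature. Every initial datum of finite mass and energy gives rise to a
solution that converges strongly to equilibrium. Its relative entropy is
$O(t^{-\alpha})$ if and only if the initial energy in $\{|v|\ge R\}$ is
$O(R^{-\alpha|\gm|})$. We prove this for all $\alpha>0$ under the weak angular
cutoff of Liu and Lu, and for $0<\alpha<1$ without cutoff. Under Grad's cutoff
and for $\gm>-3$, the $L^1_2$-distance to equilibrium obeys the same law. The
proof rests on moment estimates with a moving weight and on an entropy
dissipation inequality that allows the Pauli bound to be attained.
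\end{abstract}

\section{Introduction}

A spatially homogeneous dilute gas of fermions is described by a density
$0\le f(t,v)\le1$ that solves the equation of Nordheim \cite{No} and Uehling and
Uhlenbeck \cite{UU},
\[
\p_tf=\int_{\bR\times\bS}B(v-v_*,\sg)\,\Pi(f)\dd\sg\dd v_*,
\qquad t>0,\ v\in\bR. \tag{BFD}
\]
Here $\Pi=\Pi^+-\Pi^-$,
\[
\Pi^+(f)=f'f_*'(1-f)(1-f_*),\qquad \Pi^-(f)=ff_*(1-f')(1-f_*'),
\]
and $f,f_*,f',f_*'$ are the values at $v$, $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sg,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sg,
\qquad z=v-v_*.
\]
Our subject is the long time behaviour of Eq.(BFD) for soft potentials. Two
effects slow down the relaxation: fast particles seldom collide, and the factors
$1-f$ block collisions where $f$ is close to $1$.

A collision kernel will always be a nonnegative Borel function of $|z|$ and
$\cos\theta=z\cdot\sg/|z|$ that is even in $\sg$. We assume throughout that
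\[
|z|^\gm\Phi_*(|z|)b_*(\cos\theta)\le B(z,\sg)\le|z|^\gm b^*(\cos\theta),
\qquad -4\le\gm<0, \tag{A}
\]
where $b_*,b^*$ are even, $b_*,b^*,\Phi_*$ are Borel and positive a.e., and
$\Phi_*\ge1$ on $[1,\infty)$. For $j=0,1,2$ we consider the angular condition
\[
\int_{\bS}b^*(\cos\theta)\sin^j\theta\dd\sg<\infty. \tag{C$_j$}
\]
Condition (C$_0$) is Grad's cutoff and (C$_1$) is the weak cutoff of \cite{LL}.
The weakest one, (C$_2$), is satisfied without any truncation by the soft inverse
power potentials that decay faster than the Coulomb potential (see the Appendix).

We write $\jb v=(1+|v|^2)^{1/2}$, $\|f\|_{L^1_s}=\int|f|\jb v^s\dd v$,
$\Dt\vp=\vp'+\vp_*'-\vp-\vp_*$ and ${\rm d}\mu={\rm d}\sg\dd v_*\dd v$. The
\emph{collision symmetries} send $(v,v_*,\sg)$ to $(v,v_*,-\sg)$, to
$(v_*,v,-\sg)$ and to $(v',v_*',z/|z|)$. They preserve $\mu$, $B$, $|z|$,
$\sin\theta$ and $|v|^2+|v_*|^2$.

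Fix a nonzero $f_0\in L^1_2(\bR)$ with $0\le f_0\le1$. Let $\cX$ be the set of
functions $0\le f\le1$ with the same mass, momentum and energy as $f_0$. By
\cite{Lu2001}, $\cX$ contains exactly one function $F$ with $\Pi(F)=0$ a.e.
Either $F$ is the indicator function of a ball and $\cX=\{F\}$, or
\begin{equation}\label{F}
F(v)=\big(1+e^{\lambda_0+\lambda_1|v-v_0|^2}\big)^{-1},
\qquad\lambda_0\in{\mathbb R},\quad\lambda_1>0,\quad v_0\in\bR.
\end{equation}
In the first case every conservative solution is stationary, so we assume
\eqref{F} from now on. The entropy and its dissipation are
\[
S(f)=-\int\big(f\log f+(1-f)\log(1-f)\big)\dd v,\qquad
D(f)=\frac14\int B\,\Gamma(\Pi^+,\Pi^-)\dd\mu,
\]
where $\Gamma(x,y)=(x-y)\log(x/y)\in[0,\infty]$ and $\Gamma(0,0)=0$. For
$f\in\cX$ the relative entropy is
\begin{equation}\label{H}
H(f)=S(F)-S(f)=\int\Big(f\log\frac fF+(1-f)\log\frac{1-f}{1-F}\Big)\dd v
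\in[0,\infty).
\end{equation}

\medskip
\noindent{\bf Definition of solutions.} {\it A measurable function $f$ with
$f(0)=f_0$ and $f(t)\in\cX$ for all $t\ge0$ is a conservative weak solution if,
for all $T>0$ and $\vp\in C_b^2([0,\infty)\times\bR)$,
\begin{equation}\label{weak}
\Big[\int f\vp\dd v\Big]_{t=0}^{t=T}
=\int_0^T\!\!\int f\p_t\vp\dd v\dd t
-\frac14\int_0^T\!\!\int B\,\Pi(f)\Dt\vp\dd\mu\dd t,
\end{equation}
the last integral being absolutely convergent. Such a solution is dissipative if
\[
H(f(t_2))+\int_{t_1}^{t_2}D(f(t))\dd t\le H(f(t_1))\qquad\forall\,0\le t_1\le t_2.
\]
Let $\cS$ be the set of dissipative solutions with datum $f_0$ for all kernels
$\widetilde B$ with $\min\{B,1\}\le\widetilde B\le B$. A conservative weak
solution $f$ for the kernel $B$ is admissible if there are $f^n\in\cS$ such that
$f^n(t)\rightharpoonup f(t)$ weakly in $L^1$ for every $t\ge0$.}
\medskip

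For the kernels $\min\{B,n\}$, and for $B$ itself if (C$_0$) holds and $\gm>-3$,
there is a unique conservative mild solution, that is, a solution of the
time-integrated equation for a.e.\ $v$. It satisfies the entropy identity
(\cite{Lu2001,LW}; see \cite[Sections 1 and 3]{LL}), and so it is dissipative.
Hence the admissible solutions include these mild solutions, all dissipative
solutions, and the weak solutions constructed in \cite{LL}.

For hard potentials with cutoff, strong convergence to $F$ was proved by Lu and
Wennberg \cite{LW} at high temperature. Liu and Lu \cite{LL} obtained it at all
temperatures when $b_*$ is completely positive, i.e.\ a power series in
$\cos^2\theta$ with nonnegative coefficients. For soft potentials they assumed
(A), (C$_1$), complete positivity, and $f_0\in L^1_s$ with
$s>\max\{2+|\gm|,4\}$. Under these hypotheses \cite[Theorem 1.2]{LL} gives a
solution with
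\[
\|f(t)\|_{L^1_s}\le C(1+t),\qquad
\lim_{t\to\infty}\frac1t\int_0^t\|f(\tau)-F\|_{L^1_2}\dd\tau=0.
\]
The removal of the time average and the passage from (C$_1$) to (C$_2$) were left
open in \cite[Remark 1.4]{LL}.

Rates were later obtained when the quantum parameter is small, which keeps the
solution away from the Pauli bound. Using the entropy inequalities of Borsoni
\cite{Bo}, Borsoni and Lods \cite{BL} treated hard potentials. Jiang and Wang
\cite{JW} treated $-2<\gm<0$ under (C$_0$) and found, for $s>22+5|\gm|$, that
$H(f(t))=O(t^{-(s-18-5|\gm|)/(2+|\gm|)})$. For the fermionic Fokker-Planck
equation, Alonso and Lods \cite{AL} obtained rates for arbitrarily cold data. For
the classical Boltzmann equation with soft potentials, Carlen, Carvalho and Lu
\cite{CCL} showed that the initial energy tail limits the speed of convergence.

We measure this tail, for $t\ge0$ and $N>0$, by
\[
\cT(t)=\int_{\jb v^{|\gm|}\ge t}f_0\jb v^2\dd v,\qquad
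\vep_N(t)=\int\frac{f_0(v)\jb v^2}{(1+t\jb v^\gm)^N}\dd v.
\]
The function $\vep_N$ decreases to $0$ and satisfies
\begin{equation}\label{eps}
\vep_N(t)\ge c(1+t)^{-N},\qquad
\vep_N(\lambda t)\le\lambda^{-N}\vep_N(t)\quad(0<\lambda\le1).
\end{equation}
We can now state our results.

\begin{theorem}\label{thm1}
Assume {\rm(A)} and {\rm(C$_2$)}, and let $f_0\in L^1_2$ be as above. Then an
admissible solution exists, and every admissible solution satisfies
\[
\lim_{t\to\infty}\|f(t)-F\|_{L^1_2}=0.
\]
More precisely, let $0<N<1$, or let $N>0$ be arbitrary if {\rm(C$_1$)} holds.

{\rm(1)} There are constants $c,C>0$ such that
\begin{gather}
c\|f(t)-F\|_{L^1_2}^2\le H(f(t))\le C\vep_N(t),\qquad t\ge0,\label{upper}\\
\frac1t\int_t^{2t}\|f(\tau)-F\|_{L^1_2}\dd\tau
\le C\vep_N(t)+C\sqrt{\vep_N(t)/t},\qquad t\ge1.\label{average}
\end{gather}

{\rm(2)} For every $\eta>0$ there is $\Ld\ge1$ such that
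\begin{equation}\label{lower}
\min\big\{H(f(t)),\|f(t)-F\|_{L^1_2}\big\}
\ge c\big(\cT(\Ld t)-\eta\,\vep_N(\Ld t)\big),\qquad t\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm(A)}, {\rm(C$_1$)} and $f_0\in L^1_s$ for some $s>2$. Then every
admissible solution is bounded in $L^1_s$ uniformly in time and converges to $F$
in $L^1_s$. For every $N>0$,
\[
\|f(t)-F\|_{L^1_s}\le C\sqrt{\vep_N(t)}
+C\int\frac{f_0(v)\jb v^s}{(1+t\jb v^\gm)^N}\dd v,\qquad t\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\rm(A)}, {\rm(C$_0$)} and $-3<\gm<0$. Then the conservative mild solution
satisfies $\|f(t)-F\|_{L^1_2}\le C\vep_N(t)$ for all $t\ge0$ and every $N>0$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm1}, let $0<\alpha<1$, or let $\alpha>0$ be
arbitrary if {\rm(C$_1$)} holds. Then, for $t\ge1$,
\[
H(f(t))=O(t^{-\alpha})\iff\cT(t)=O(t^{-\alpha}),\qquad
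\cT(t)\asymp t^{-\alpha}\ \Longrightarrow\ H(f(t))\asymp t^{-\alpha}.
\]
In the setting of Theorem \ref{thm3} both statements also hold with
$\|f(t)-F\|_{L^1_2}$ in place of $H(f(t))$.
\end{corollary}

\begin{remark}
Compared with \cite[Theorem 1.2]{LL}, Theorem \ref{thm1} needs no time average, no
moment beyond the energy and no complete positivity, and it replaces (C$_1$) by
(C$_2$). No lower bound on $1-f$ is assumed or proved. Under (C$_1$), data in
$L^1_s$ give $H(f(t))=O(t^{-(s-2)/|\gm|})$. The data $f_0=\jb v^{-3-s'}$ with
$s'>s$ show that this exponent is optimal.
\end{remark}

\begin{remark}
Our rates are incomplete in two respects. If only (C$_2$) holds, we do not reach
exponents $\alpha\ge1$. Outside the setting of Theorem \ref{thm3}, when
$\cT(t)\asymp t^{-\alpha}$, we only place $\|f(t)-F\|_{L^1_2}$ between
$ct^{-\alpha}$ and $Ct^{-\alpha/2}$, although for $\alpha<1$ its average over
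$[t,2t]$ has the exact order $t^{-\alpha}$ by \eqref{average}. Also, the constants
come partly from compactness arguments and are not explicit.
\end{remark}

Section 2 contains the estimate of the energy tail, and Section 3 the
construction of admissible solutions. In Section 4 we derive the entropy
dissipation inequality and prove Theorems \ref{thm1} and \ref{thm2}, then Theorem
\ref{thm3} and Corollary \ref{cor}. Examples of kernels are given in the Appendix.

\section{Moment Estimates}

From now on (A) and (C$_2$) are in force. The function
\[
B_0=\tfrac14\big(\jb v^2+\jb{v_*}^2\big)^{\gm/2}
\min\{\Phi_*(|z|),1\}\min\{b_*(\cos\theta),1\}
\]
is positive a.e.\ and invariant under the collision symmetries, and
$B_0\le\min\{B,\jb v^\gm\}$. When we estimate an element of $\cS$, we denote its
kernel again by $B$ and use only $B_0\le B\le|z|^\gm b^*$. Positive constants
$c,C$ depend only on $f_0,\gm,b_*,b^*,\Phi_*$ and the exponents $k,N,s$, unless a
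subscript shows otherwise. In particular they are uniform over $\cS$.

We recall a change of variables (\cite[Proposition 2.1]{Lu2008},
\cite[Lemma 2.1]{LL}). For nonnegative Borel functions $b,\Phi,g$ and every $v$,
\begin{equation}\label{cv}
\int b(\theta)\Phi(|z|)g'\dd\sg\dd v_*
=2\pi\int g(w)\int_0^\pi\frac{b(\theta)\sin\theta}{\sin^3(\theta/2)}
\Phi\Big(\frac{|v-w|}{\sin(\theta/2)}\Big)\dd\theta\dd w.
\end{equation}
The same holds for $g_*'$ with $\cos(\theta/2)$ in place of $\sin(\theta/2)$. Thus
\begin{equation}\label{cv2}
\int\one_{\{\sin\theta\ge\dt\}}(g'+g_*')\dd\sg\dd v_*\le C\dt^{-3}\|g\|_{L^1}.
\end{equation}
The points $v,v',v_*,v_*'$ are the vertices of a rectangle with sides
$|z|\sin(\theta/2)$ and $|z|\cos(\theta/2)$. With suprema taken over this
rectangle, we therefore have
\begin{equation}\label{rect}
|\Dt\vp|\le C\sin\theta\,\min\big\{|z|\sup|\p\vp|,\ |z|^2\sup|\p^2\vp|\big\}.
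\end{equation}

Put $P=(\Pi^-(f)-\Pi^+(f))_+$, so that $0\le P\le ff_*$. The third collision
symmetry changes the sign of both $\Pi(f)$ and $\Dt\vp$. Hence
\begin{equation}\label{P}
-\frac14\int B\,\Pi(f)\Dt\vp\dd\mu=\frac12\int BP\Dt\vp\dd\mu
\end{equation}
whenever the left side converges absolutely. Since $(x-y)_+^2\le x\Gamma(x,y)$,
every measurable $U\ge0$ satisfies
\begin{equation}\label{CS}
\int BPU\dd\mu\le2\sqrt{D(f)}\Big(\int Bff_*U^2\dd\mu\Big)^{1/2}.
\end{equation}
The use of $D$ to control singular collisions is due to Villani \cite{Vi}; it was
applied to moments in \cite{CCL,LL}. By \eqref{P}, an upper bound needs only the
positive part of $\Dt\vp$, and no singular cubic integral has to be estimated.

Let $q(x)=1-(1-x)_+^3$ for $x\ge0$. This function is $C^2$, nondecreasing and
concave, and
\[
\min\{1,x\}\le q(x)\le\min\{1,3x\},\qquad
q(x/4)\le\tfrac78q(x)\quad(x\le2).
\]
For an integer $k\ge3$ and $R\ge1$ define
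\[
\chi_R(v)=q\big(\jb v^2/R^2\big)^k,\qquad
\vp_R(v)=\vp_{R,k}(v)=\jb v^2\chi_R(v).
\]
Then $\chi_R\asymp\min\{1,\jb v/R\}^{2k}$, $\vp_R=\jb v^2$ for $\jb v\ge R$, and
$|\p^2\vp_R|\le C\chi_R$. By concavity of $q$,
\begin{gather}
\chi_R(w)\le\lambda^{2k}\chi_R(v)\quad\text{if }\lambda\ge1,\
\jb w\le\lambda\jb v,\label{doubling}\\
0\le-R\,\p_R\vp_R\le2k\vp_R\one_{\{\jb v\le R\}}.\label{dR}
\end{gather}
The first lemma is a set of Povzner type inequalities for these weights.

\begin{lemma}\label{povzner}
Let $|v_*|\le|v|$ and $R\ge1$.

{\rm(1)} With $U=\chi_R(v)\jb v\jb{v_*}\sin\theta$ we have
$-CU-C\vp_R(v)\sin^2\theta\le\Dt\vp_R\le CU$.

{\rm(2)} If $|z|\le\jb v/4$, then
$(\Dt\vp_R)^2\le C|z|^4\sin^2\theta\,\chi_R(v)\chi_R(v_*)
\one_{\{\jb v^2\le2R^2\}}$.

{\rm(3)} If $\jb v^2\le2R^2$, $\jb{v_*}\le\jb v/100$ and
$\frac18\le\sin^2\frac\theta2\le\frac15$, then
\[
\Dt\vp_R\le-\vp_R(v)/100,\qquad \jb{v'}^2,\ \jb{v_*'}^2\ge\jb v^2/10.
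\]
\end{lemma}

\begin{proof}
Changing $\sg$ to $-\sg$, we may assume $\theta\le\pi/2$. Put $a=\jb v^2$, define
$a_*,a',a_*'$ likewise, and let $\chi(r)=q(r/R^2)^k$. Writing
$\sg=\cos\theta\,z/|z|+\sin\theta\,\omega$ with $\omega\perp z$, we find
\[
a'=a-p+p_1,\quad a_*'=a_*+p-p_1,\qquad
p=(a-a_*)\sin^2\tfrac\theta2,\quad p_1=|z|(v_*\cdot\omega)\sin\theta.
\]
Note that $0\le p\le a\sin^2\theta$ and $|p_1|\le2\jb v\jb{v_*}\sin\theta$.

(1) On $[1,2a]$ the function $r\chi(r)$ has Lipschitz constant at most $C\chi(a)$.
This gives the lower bound. It also shows that replacing $p_1$ by $0$ changes
$\Dt\vp_R$ by at most $CU$. Since $a_*+p\le a$, we have
$(a-p)\chi(a-p)+p\chi(a_*+p)\le a\chi(a)$. So the expression with $p_1=0$ is at
most
\[
a_*\big(\chi(a_*+p)-\chi(a_*)\big)\le\chi(a)\min\{a_*,kp\}
\le\chi(a)\sqrt{ka_*p}\le CU,
\]
where we used $r\frac{\rm d}{{\rm d}r}\chi(r)\le k\chi(r)$.

(2) Every point $w$ of the rectangle satisfies $\frac34\le\jb w/\jb v\le\frac54$.
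If $\jb v^2>2R^2$, then $\vp_R=\jb\cdot^2$ there and $\Dt\vp_R=0$. Otherwise apply
\eqref{rect} and \eqref{doubling}.

(3) Here $a_*\le10^{-4}a$ and $|p_1|\le a/50$. Hence $a/10\le a_*'\le a/4$ and
$a/10\le a'\le a$. It follows that $\chi(a_*')\le\frac78\chi(a)$ and
\[
\Dt\vp_R\le\big(a'+\tfrac78a_*'-a\big)\chi(a)=(a_*-a_*'/8)\chi(a)
\le-a\chi(a)/100.\qedhere
\]
\end{proof}

For $0<\dt\le1$ set
\[
\kappa_\dt=\int_{\{\sin\theta<\dt\}}b^*(\cos\theta)\sin^2\theta\dd\sg,
\]
so that $\kappa_\dt\to0$ as $\dt\to0$. \emph{If {\rm(C$_1$)} holds, we take
$\dt=0$ and $\kappa_0=0$ in every estimate that involves $\kappa_\dt$.}

\begin{lemma}\label{moment}
Let $f\in\cX$ with $D=D(f)<\infty$, let $R\ge1$, and put
\[
E=\int f\vp_R\dd v,\qquad Z=\int_{\jb v^2\le2R^2}f\vp_R\jb v^\gm\dd v,\qquad
I=\frac12\int BP\Dt\vp_R\dd\mu.
\]
Then, with $c,C$ independent of $\dt$,
\begin{align}
I&\le-cZ+(CD+C_\dt R^{\gm-1})E+C_\dt R^{-2k}+C\sqrt{\kappa_\dt R^\gm DE},
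\label{Iup}\\
-I&\le C_\dt\int f\vp_R\jb v^\gm\dd v+C\sqrt{DEZ}+C\sqrt{\kappa_\dt R^\gm DE}.
\label{Ilow}
\end{align}
\end{lemma}

\begin{proof}
Write $2I=I_+-I_-$ with $I_\pm=\int BP(\Dt\vp_R)_\pm\dd\mu$.

{\bf Step 1.} We bound $I_\pm$ from above. By symmetry it suffices to integrate
over $|v_*|\le|v|$. On $\{|z|\le\jb v/4\}$ we have
$|z|^{\gm+4}\le C\jb v^{\gm+2}\jb{v_*}^2$, because $\gm\ge-4$. By \eqref{CS} and
Lemma \ref{povzner}(2), this region contributes at most $C\sqrt{DEZ}$.

On the remaining region $B\le C\jb v^\gm b^*$, and we use Lemma \ref{povzner}(1).
Since $P\le ff_*$, the part of $\int BPU\dd\mu$ with $\sin\theta\ge\dt$ is at most
$C_\dt V$, where $V=\int f\vp_R\jb v^{\gm-1}\dd v$. By \eqref{CS} and
$\chi_R\jb v^\gm\le CR^\gm$, the part with $\sin\theta<\dt$ is at most
\[
C\sqrt D\Big(\kappa_\dt\|f\|_{L^1_2}\int f\chi_R^2\jb v^{\gm+2}\dd v\Big)^{1/2}
\le C\sqrt{\kappa_\dt R^\gm DE}.
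\]
Therefore
\begin{equation}\label{Iplus}
I_+\le C\sqrt{DEZ}+C_\dt V+C\sqrt{\kappa_\dt R^\gm DE}.
\end{equation}
For $I_-$, the term $\vp_R\sin^2\theta$ adds $C\int f\vp_R\jb v^\gm\dd v$. This
proves \eqref{Ilow}.

{\bf Step 2.} We bound $I_-$ from below. From $B\ge B_0$,
$P\ge\Pi^--f'f_*'$ and the third symmetry,
\[
I_-\ge\int B_0\Pi^-(\Dt\vp_R)_-\dd\mu-\int B_0ff_*(\Dt\vp_R)_+\dd\mu.
\]
The last integral is at most $CV$ by Lemma \ref{povzner}(1). Choose $r_0\ge1$ such
that $\{\jb v\le r_0\}$ carries at least half of the mass of each element of
$\cX$. Let $\Sigma$ be the set of $(v_*,\sg)$ with $\jb{v_*}\le r_0$ and
$\frac18\le\sin^2\frac\theta2\le\frac15$, and suppose
$100r_0\le\jb v\le\sqrt2R$. On $\Sigma$ we have $|z|\ge1$ and
$\sin\theta\ge\frac12$. Lemma \ref{povzner}(3) and \eqref{cv2}, applied to
$g(w)=f(w)\one_{\{\jb w^2\ge\jb v^2/10\}}$, give
\begin{align*}
\int_\Sigma B_0\Pi^-(\Dt\vp_R)_-\dd\sg\dd v_*
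&\ge\frac{f\vp_R}{100}\int_\Sigma B_0f_*(1-f'-f_*')\dd\sg\dd v_*\\
&\ge f\vp_R\jb v^\gm\big(c-C\jb v^{-2}\big).
\end{align*}
On any fixed ball $\vp_R=O(R^{-2k})$. We conclude that
\begin{equation}\label{Iminus}
I_-\ge cZ-CR^{-2k}-CV.
\end{equation}
For every $\Ld\ge1$ we have $V\le Z/\Ld+C_\Ld R^{-2k}+R^{\gm-1}E$. Subtract
\eqref{Iminus} from \eqref{Iplus}, take $\Ld$ large depending on $\dt$, and apply
Young's inequality to $\sqrt{DEZ}$. This gives \eqref{Iup}.
\end{proof}

For $f\in\cS$ we write $H(t)=H(f(t))$, $D(t)=D(f(t))$ and
\[
J_\rho(T)=\int_0^T\Big(\frac{D(t)}{\rho^{|\gm|}+T-t}\Big)^{1/2}\dd t.
\]
We now let $R$ decrease in time, slowly enough for the term $-cZ$ to compensate.
Time-dependent Lyapunov functions are used in a similar way for Markov processes
with subgeometric convergence \cite{DFG}.

\begin{proposition}\label{tail}
For all $f\in\cS$, $T\ge0$ and $\rho\ge1$,
\begin{equation}\label{tail1}
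\int f(T)\vp_\rho\dd v\le C\int f_0\,\vp_{\rho+T^{1/|\gm|}}\dd v
+C_\dt\rho^{4-2k}+C\kappa_\dt J_\rho(T)^2,
\end{equation}
with $C$ independent of $\dt$. If $2k\ge N|\gm|$, the first term on the right is
at most $C\vep_N(\rho^{|\gm|}+T)$.
\end{proposition}

\begin{proof}
Define $R=R(t)$ on $[0,T]$ by $R^{|\gm|}=\rho^{|\gm|}+c_0(T-t)$, and let
$E(t)=\int f(t)\vp_{R(t)}\dd v$. The function $\vp_{R(t)}-\jb v^2$ is $C^2$ with
compact support in $v$, and mass and energy are conserved. So \eqref{weak} and
\eqref{P} show that $E$ is absolutely continuous with
$\dot E=\int f\p_t\vp_R\dd v+I$. Since $\dot R/R=-c_0R^\gm/|\gm|$, \eqref{dR}
gives $\int f\p_t\vp_R\dd v\le2kc_0Z/|\gm|$. We fix $c_0\le1$, independent of
$\dt$, so that this is absorbed by $-cZ$ in \eqref{Iup}. Then
\[
\dot E\le(CD+C_\dt R^{\gm-1})E+C_\dt R^{-2k}+C\sqrt{\kappa_\dt R^\gm DE}
\quad\text{a.e.}
\]
Moreover,
\[
\int_0^TD\dd t\le H(f_0),\qquad\int_0^TR^{\gm-1}\dd t\le\frac C\rho,\qquad
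\int_0^TR^{-2k}\dd t\le C\rho^{4-2k}.
\]
If $\rho\ge C_\dt$, the integral of the coefficient of $E$ is bounded
independently of $\dt$. For the finite number $E^*=\sup_{[0,T]}E$, Gronwall's
lemma then gives
\[
E^*\le CE(0)+C_\dt\rho^{4-2k}+C\sqrt{\kappa_\dt E^*}\,J_\rho(T).
\]
As $R(0)\asymp\rho+T^{1/|\gm|}$, this implies \eqref{tail1}. For the remaining
bounded range of $\rho$, \eqref{tail1} follows from energy conservation after
enlarging $C_\dt$. The last assertion follows from
$\chi_R\le C(1+R^{|\gm|}\jb v^\gm)^{-2k/|\gm|}$.
\end{proof}

\section{Existence of Solutions}

The quartic terms of $\Pi$ cancel:
\begin{equation}\label{cubic}
\Pi(f)=f'f_*'(1-f-f_*)-ff_*(1-f'-f_*').
\end{equation}
Weak limits can therefore be handled by the following elementary form of the
compactness of the gain operator, which was discovered by Lions \cite{Li}.

\begin{lemma}\label{triple}
Suppose $g^i_n\rightharpoonup g^i$ weakly-$*$ in $L^\infty(\bR)$ for $i=1,2,3$,
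and let $w_1,w_2,w_3$ be three different variables among $v,v_*,v',v_*'$. Then
$\prod_ig^i_n(w_i)\rightharpoonup\prod_ig^i(w_i)$ weakly-$*$ in $L^\infty(\mu)$.
\end{lemma}

\begin{proof}
By symmetry we may take $(w_1,w_2,w_3)=(v,v_*,v')$. These variables determine
$\sg$ a.e., so the products $\prod_i\psi_i(w_i)$ with $\psi_i\in C_c(\bR)$ span a
dense subspace of $L^1(\mu)$. Absorbing $\psi_i$ into $g_n^i$, we may assume that
all supports lie in one ball, and we must pass to the limit in
\[
\int g_n^1(v)g_n^2(v_*)M_n\Big(\frac{v+v_*}2,\frac{|z|}2\Big)\dd v\dd v_*,
\qquad M_n(u,r)=\int_{\bS}g_n^3(u+r\sg)\dd\sg.
\]
For $r>0$ the Fourier transform of $M_n(\cdot,r)$ is
$4\pi\frac{\sin r|\xi|}{r|\xi|}\widehat{g_n^3}(\xi)$. The multiplier vanishes at
infinity, while $\widehat{g_n^3}$ converges pointwise and is bounded in
$L^2\cap L^\infty$. So $M_n(\cdot,r)$ converges strongly in $L^2$. By dominated
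convergence the factor $M_n$ converges strongly in
$L^2_{\rm loc}({\rm d}v\dd v_*)$. Since $g_n^1\otimes g_n^2$ converges weakly in
$L^2$ to $g^1\otimes g^2$, the lemma follows.
\end{proof}

\begin{proposition}\label{existence}
There exists an admissible solution with initial datum $f_0$.
\end{proposition}

\begin{proof}
Let $f^n\in\cS$ be the mild solution for $B_n=\min\{B,n\}$. Put
\[
U=\min\{|z|,|z|^2\}\sin\theta,\qquad
\Omega_j=\{|v|^2+|v_*|^2\le j,\ |z|\ge1/j,\ \sin\theta\ge1/j\}.
\]
Both are invariant under the collision symmetries. By \eqref{rect},
$|\Dt\vp|\le C_\vp U$ for $\vp\in C_b^2$. We have
\[
BU^2\le C\big(\jb v^2+\jb{v_*}^2\big)^{(2+\gm)_+/2}\,b^*\sin^2\theta,
\qquad(2+\gm)_+<2.
\]
Hence $\int Bgg_*U^2\dd\mu\le C$, and $\int_{\Omega_j^c}Bgg_*U^2\dd\mu\to0$ as
$j\to\infty$, uniformly in $g\in\cX$ (use $g\le1$ where $|z|<1/j$). By symmetry
and \eqref{CS}, there are $\eta_j\to0$ such that for all $n$
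\begin{equation}\label{ui}
\begin{aligned}
\int_{t_1}^{t_2}\!\!\int B_n|\Pi(f^n)|U\dd\mu\dd t&\le C\sqrt{t_2-t_1},\\
\int_0^T\!\!\int_{\Omega_j^c}B_n|\Pi(f^n)|U\dd\mu\dd t&\le\eta_j\sqrt T.
\end{aligned}
\end{equation}
The first bound makes $t\mapsto\int f^n(t)\vp\dd v$ equicontinuous for
$\vp\in C_b^2(\bR)$, and $\cX$ is relatively weakly compact in $L^1$. Along a
subsequence, therefore, $f^n(t)\rightharpoonup f(t)$ weakly in $L^1$ and
weakly-$*$ in $L^\infty$ for every $t$. The limit is weakly continuous in $t$, so
it has a jointly measurable version with values in $[0,1]$.

We have $B_n\to B$ in $L^1(\Omega_j)$. By \eqref{cubic} and Lemma \ref{triple},
$B_n\Pi(f^n)\rightharpoonup B\Pi(f)$ weakly in $L^1((0,T)\times\Omega_j)$ for each
$j$. By lower semicontinuity \eqref{ui} holds for $B\Pi(f)$ as well. Letting
$n\to\infty$ and then $j\to\infty$, we obtain \eqref{weak}.

Finally, $J_\rho(T)^2\le\rho^\gm TH(f_0)$. So \eqref{tail1} gives
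$\sup_n\int_{\jb v\ge\rho}f^n(T)\jb v^2\dd v\to0$ as $\rho\to\infty$ for every
$T$. Hence $f(T)\in\cX$.
\end{proof}

\section{Convergence to Equilibrium}

For $f\in\cX$ we use the notation
\[
h=f-F,\qquad g=\sqrt f-\sqrt F,\qquad
X=\int g^2\jb v^\gm\dd v,\qquad Y=\int g^2\jb v^2\dd v.
\]
We also put $m=F(1-F)$ and $W=\Pi^+(F)=\Pi^-(F)$. Since $\inf(1-F)>0$, we have
$m\asymp F$ and $W\asymp FF_*$. The part of $\Pi(F+h)$ that is linear in $h$ is
$W\Dt(h/m)$. From $\Gamma(x,y)\ge4(\sqrt x-\sqrt y)^2$ we get
\[
D(f)\ge D_0(f):=\int B_0\big(\sqrt{\Pi^+(f)}-\sqrt{\Pi^-(f)}\big)^2\dd\mu.
\]

\begin{lemma}\label{compare}
For $f\in\cX$ and $R\ge1$,
\begin{gather}
X\le\|g\|_{L^2}^2\le H(f)\le CY,\qquad Y\le\|h\|_{L^1_2}\le C\sqrt X,
\label{comp1}\\
\int f\vp_R\dd v\le C\min\{H(f),\|h\|_{L^1_2}\}+CR^{-2k}.\label{comp2}
\end{gather}
\end{lemma}

\begin{proof}
With $\ell(x)=x\log x-x+1$, the integrand in \eqref{H} is
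$F\ell(\frac fF)+(1-F)\ell(\frac{1-f}{1-F})$. We have
\[
(\sqrt x-1)^2\le\ell(x)\le C(\sqrt x-1)^2(1+\log_+x),\qquad\ell(x)\le(x-1)^2.
\]
Together with $\log_+(f/F)\le C\jb v^2$ and $|h|\le2|g|$, this gives the first
chain. For the second, note that $g^2\le|h|$ and, by the conservation laws,
\[
\|h\|_{L^1_2}=2\int h_-\jb v^2\dd v\le4\int\sqrt F|g|\jb v^2\dd v\le C\sqrt X.
\]
The bound \eqref{comp2} with $\|h\|_{L^1_2}$ follows from
$\int F\vp_R\dd v\le CR^{-2k}$. For the bound with $H$, apply
$xy\le\ell(x)+e^y-1\le\ell(x)+ye^y$ to $x=f/F$ and $y=\lambda_1\vp_R/2$, and
integrate against $F$.
\end{proof}

The next proof uses the sign of the quartic integral, an idea of Liu and Lu
\cite[Proposition 4.1]{LL}. Complete positivity is not needed, because
convergence in measure lets us first replace the kernel by a constant.

\begin{proposition}\label{compact}
Suppose that $f_n\in\cX$, $D_0(f_n)\to0$ and
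\[
\lim_{\rho\to\infty}\limsup_{n\to\infty}\int_{\jb v\ge\rho}f_n\jb v^2\dd v=0.
\]
Then $\|f_n-F\|_{L^1_2}\to0$.
\end{proposition}

\begin{proof}
We may pass to subsequences freely. Since $B_0>0$ a.e., we may assume
$\Pi(f_n)\to0$ a.e., and hence in $L^1_{\rm loc}(\mu)$. Any weak limit $f$ of
$f_n$ lies in $\cX$, and $\Pi(f)=0$ by Lemma \ref{triple}. So
$h_n=f_n-F\rightharpoonup0$. We may assume that $h_n^2$ converges weakly-$*$ too.
By \eqref{cubic},
\[
-h\,\Pi(F+h)=\frac Wm h^2+hh_*h'h_*'+{\mathcal R}(h).
\]
Each term of ${\mathcal R}(h)$ is the product of a fixed bounded function, of $h$
or $h^2$, and of one or two of $h_*,h',h_*'$. Thus
${\mathcal R}(h_n)\rightharpoonup0$ weakly-$*$ by Lemma \ref{triple}. Integrate
the identity over $\{|v|^2+|v_*|^2\le j\}$. The quartic term gives
\[
\int_{2|u|^2+r^2/2\le j,\ r>0}
\Big(\int_{\bS}h\big(u+\tfrac r2\sg\big)h\big(u-\tfrac r2\sg\big)\dd\sg\Big)^2
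r^2\dd r\dd u\ge0.
\]
Hence the integral of $(W/m)h_n^2$ over this set tends to $0$ for every $j$. So
$h_n\to0$ in $L^2_{\rm loc}$, and the hypothesis on the tails finishes the proof.
\end{proof}

We need the coercivity of the linearized operator for the rough kernel $B_0$. The
proof follows Grad's compactness method \cite{Gr}.

\begin{lemma}\label{coercive}
If $\|u\|^2:=\int Fu^2\jb v^\gm\dd v<\infty$, then
\[
\|u\|^2\le C\int B_0W(\Dt u)^2\dd\mu+C\Big|\int mu\,(1,v,|v|^2)\dd v\Big|^2.
\]
\end{lemma}

\begin{proof}
Since $B_0W\le\jb v^\gm FF_*$, the right side is continuous for $\|\cdot\|$. By
symmetry,
\[
\frac14\int B_0W(\Dt u)^2\dd\mu
=\int B_0Wu^2\dd\mu+\int B_0Wuu_*\dd\mu-2\int B_0Wuu'\dd\mu.
\]
The first term is at least $c\|u\|^2$, as one sees by keeping only $|z|\ge1$ and
$|v_*|\le2$.

We claim that the other two terms tend to $0$ along weakly null sequences. In the
variable $\sqrt F\jb v^{\gm/2}u\in L^2$, the second term has a kernel bounded by
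$C\sqrt{FF_*}$, so it is a Hilbert-Schmidt form. In the third term, each of the
sets $\{\sin\theta<1/j\}$, $\{|v_*|>j\}$ and $\{|v_*'|>j\}$ contributes
$o(1)\|u\|^2$ as $j\to\infty$. This follows from the Cauchy-Schwarz inequality,
using the third symmetry for the last set. Outside these sets
$|z|=|v_*-v_*'|/\sin(\theta/2)\le4j^2$, so all four velocities are bounded. By
\eqref{cv2} the remaining form has a bounded, compactly supported kernel in
$(v,v')$. This proves the claim.

Suppose that $\|u_n\|=1$, that the right side of the asserted inequality tends to
$0$, and that $u_n\rightharpoonup u$. By lower semicontinuity $\Dt u=0$ a.e. So
$u$ is a linear combination of $1,v_1,v_2,v_3,|v|^2$ (see
\cite[Chapter 3]{CIP}), and the vanishing of its moments forces $u=0$. But then
$\liminf\int B_0W(\Dt u_n)^2\dd\mu>0$, a contradiction.
\end{proof}

The following inequality holds on a whole entropy neighbourhood of $F$, in which
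$f$ may equal $0$ or $1$ on sets of positive measure. We expand square roots, as
is done in the theory of hydrodynamic limits \cite{GS}, and treat particles and
holes together.

\begin{proposition}\label{local}
There is $\eta_0>0$ such that $X\le C\big(D_0(f)+Y^2\big)$ for all $f\in\cX$ with
$H(f)\le\eta_0$.
\end{proposition}

\begin{proof}
Put
\[
\xi=\sqrt{\frac fF}-1=\frac g{\sqrt F},\qquad
\beta=\sqrt{\frac{1-f}{1-F}}-1,\qquad u=\xi-\beta.
\]
Then $|\beta|\le C|g|\le C$ and $\xi\beta\le0$, so $|g|\le\sqrt F|u|\le C|g|$.
From $2\xi+\xi^2=h/F$ and $2\beta+\beta^2=-h/(1-F)$ we get
$2mu=h-m(\xi^2-\beta^2)$. Therefore
\begin{equation}\label{proj}
\Big|\int mu\,(1,v,|v|^2)\dd v\Big|\le CY.
\end{equation}
With $\zeta=(1+\beta')(1+\beta_*')$ we have
\begin{gather*}
\sqrt{\Pi^-(f)/W}=(1+\xi)(1+\xi_*)\zeta=1+\xi+\xi_*+\beta'+\beta_*'+r,\\
r=\xi\xi_*\zeta+(\xi+\xi_*)(\zeta-1)+\beta'\beta_*'.
\end{gather*}
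If $\tilde r$ is the image of $r$ under the third symmetry, it follows that
\[
\sqrt{\Pi^+(f)}-\sqrt{\Pi^-(f)}=\sqrt W(\Dt u+\tilde r-r).
\]
Moreover,
\[
Wr^2\le C\Big((gg_*)^2+(g'g_*')^2
+(g^2F_*+g_*^2F)\big((g')^2+(g_*')^2\big)\Big).
\]
Let $0<\eta<1$. We use $|g|\le1$ where $\sin\theta<\eta$ and \eqref{cv2} elsewhere
to obtain
\[
\sup_v\int F_*\big((g')^2+(g_*')^2\big)\dd\sg\dd v_*
\le C\eta^2+C\eta^{-3}\|g\|_{L^2}^2.
\]
By symmetry, $B_0\le\jb v^\gm$ and \eqref{comp1}, we conclude that
$\int B_0Wr^2\dd\mu\le C(\eta^2+\eta^{-3}\eta_0)X$. Lemma \ref{coercive} and
\eqref{proj} now give
\[
X\le CD_0(f)+CY^2+C(\eta^2+\eta^{-3}\eta_0)X.
\]
Choose first $\eta$ and then $\eta_0$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Existence is Proposition \ref{existence}, and the first inequality in
\eqref{upper} is contained in \eqref{comp1}. The convex functionals $H$ and
$\|\cdot-F\|_{L^1_2}$ are weakly lower semicontinuous in $L^1$. So, with Fatou's
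lemma for \eqref{average}, it suffices to prove part (1) uniformly for $f\in\cS$.
Write $\vep=\vep_N$ and fix $k$ with $2k-4\ge12(N+1)$. Then $\vartheta=6/(2k-4)$
satisfies $\vartheta\le\frac12$ and $N\vartheta\le\frac12$.

{\bf Step 1: uniform convergence.} Let $G(T)=\int_0^T\sqrt{D(t)}\dd t$, so that
$G(T)^2\le TH(f_0)$. We have $\int_T^{2T}D\dd t\le H(T)$ and, by Fubini's theorem,
$\int_T^{2T}J_1\dd t\le2\sqrt{2T}\,G(2T)$. By Chebyshev's inequality there is
$t\in[T,2T]$ with
\begin{equation}\label{good}
D(t)\le3H(T)/T,\qquad J_1(t)^2\le72\,G(2T)^2/T.
\end{equation}
Take any $f^n\in\cS$ and $T_n\to\infty$, and let $t_n\in[T_n,2T_n]$ be such a time
for $f^n$. Then $D_0(f^n(t_n))\to0$. Since $J_\rho\le J_1$, \eqref{tail1} gives
\[
\limsup_{n\to\infty}\int f^n(t_n)\vp_\rho\dd v\le C_\dt\rho^{4-2k}+C\kappa_\dt.
\]
Let $\rho\to\infty$ and then $\dt\to0$. Proposition \ref{compact} applies, and
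$H(f^n(2T_n))\le H(f^n(t_n))\to0$ by \eqref{comp1}. Thus $H(t)\to0$, and with it
$Y(t)\to0$, uniformly on $\cS$.

{\bf Step 2: a bound for $Y$.} For $\rho\ge1$, the inequality $g^2\le f+F$ and
Proposition \ref{tail} give
\[
Y\le\rho^6X+\int(f+F)\vp_\rho\dd v\le\rho^6X+A+C_\dt\rho^{-6/\vartheta},
\qquad A=C\vep(t)+C\kappa_\dt J_1(t)^2.
\]
Let $t\ge T_\dt$, with $T_\dt$ large, and suppose $Y>0$. By Step 1 we may choose
$\rho=(2C_\dt/Y)^{\vartheta/6}\ge1$ and apply Proposition \ref{local}. This yields
$Y\le2A+C_\dt Y^{-\vartheta}(D+Y^2)$. After enlarging $T_\dt$, the term
$C_\dt Y^{2-\vartheta}$ is at most $Y/2$. Hence
\begin{equation}\label{Ybound}
Y(t)\le C\vep(t)+C\kappa_\dt J_1(t)^2+C_\dt D(t)^{1/(1+\vartheta)},
\qquad t\ge T_\dt,
\end{equation}
where $C$ does not depend on $\dt$.

{\bf Step 3: proof of \eqref{upper}.} Let
$M(T)=\sup_{t\le T}H(t)/\vep(t)\le H(f_0)/\vep(T)$. If $N<1$, the Cauchy-Schwarz
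inequality on dyadic intervals and \eqref{eps} give
\begin{equation}\label{G}
G(T)\le\sum_{j\ge1}\big(2^{-j}T\,H(2^{-j}T)\big)^{1/2}
\le C\big(M(T)\,T\vep(T)\big)^{1/2}.
\end{equation}
If $N\ge1$, then $\kappa_\dt=0$ and \eqref{G} is not needed. For
$T\ge\max\{1,T_\dt\}$ we apply $H(2T)\le H(t)\le CY(t)$ and \eqref{Ybound} at a
time $t$ satisfying \eqref{good}. By \eqref{eps},
\[
\Big(\frac{H(T)}T\Big)^{\frac1{1+\vartheta}}
\le(1+M(T))\,\vep(T)\big(T\vep(T)^\vartheta\big)^{-\frac1{1+\vartheta}}
\le C(1+M(T))\,\vep(T)\,T^{-1/3}.
\]
Using also $\vep(T)\le2^N\vep(2T)$, we arrive at
\[
\frac{H(2T)}{\vep(2T)}\le C+C\kappa_\dt M(2T)+C_\dt T^{-1/3}\big(1+M(2T)\big).
\]
Fix $\dt$ with $C\kappa_\dt\le\frac14$. Then fix $T_0$ so that the right side is
at most $C+\frac12M(2T)$ for $T\ge T_0$. Since $M$ is nondecreasing,
$M(2T)\le M(2T_0)+C+\frac12M(2T)$. So $M$ is bounded, uniformly on $\cS$.

{\bf Step 4: proof of \eqref{average}.} Only large times need attention. Since $Y$
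is bounded, \eqref{comp1}, Proposition \ref{local} and \eqref{Ybound} give
\[
\|h(t)\|_{L^1_2}\le C\big(\sqrt{D(t)}+Y(t)\big)
\le C\big(\sqrt{D(t)}+\vep(t)+\kappa_\dt J_1(t)^2\big).
\]
The mean of $\sqrt D$ over $[T,2T]$ is at most $\sqrt{H(T)/T}$. If $N<1$, split
the integral defining $J_1$ at $T/2$ and apply Young's convolution inequality to
the second part. The mean of $J_1^2$ over $[T,2T]$ is then at most
$CG(T/2)^2/T+CH(T/2)\le C\vep(T)$.

{\bf Step 5: proof of \eqref{lower}.} Let $t,\Ld\ge1$, $R^{|\gm|}=\Ld t$ and
$\bar\vep=\vep(\Ld t)$, and keep $\dt$ fixed as in Step 3. First let $f\in\cS$. By
\eqref{G} and \eqref{eps},
\[
\kappa_\dt R^\gm G(t)^2\le C\kappa_\dt\Ld^{N-1}\bar\vep\le C\bar\vep,
\]
where we recall that $\kappa_\dt=0$ if $N\ge1$. Also
$R^{8-2k}\le R^{-N|\gm|}\le C\bar\vep$. So Proposition \ref{tail}, with $\rho=R$
and $k-2$ in place of $k$, gives
$\int f(\tau)\vp_{R,k-2}\dd v\le C\bar\vep$ for $0\le\tau\le t$. We have
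$\vp_R\le\vp_{R,k-2}$ and $\vp_R\jb v^\gm\le CR^\gm\vp_{R,k-2}$. Integrating
\eqref{Ilow} over $[0,t]$ with this fixed $R$, we obtain
\begin{align*}
\cT(\Ld t)-\int f(t)\vp_R\dd v
&\le CtR^\gm\bar\vep+CR^{\gm/2}G(t)\bar\vep
+C(\kappa_\dt R^\gm\bar\vep)^{1/2}G(t)\\
&\le C\big(\Ld^{-1/2}+(\kappa_\dt\Ld^{N-1})^{1/2}\big)\bar\vep.
\end{align*}
This inequality passes to admissible solutions, because $\vp_R-\jb v^2$ is bounded
and mass and energy are conserved. Now apply \eqref{comp2}, note that
$R^{-2k}\le C\bar\vep/\Ld$, and take $\Ld$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Again we may assume $f\in\cS$. Take $k\ge\max\{s+1,N|\gm|\}$. For $\rho,r\ge1$,
\begin{gather*}
\jb v^s\one_{\{\jb v\ge2\rho\}}\le C\int_\rho^\infty r^{s-3}\vp_r(v)\dd r,\\
\vp_{r+t^{1/|\gm|}}(v)\le C\jb v^2\min\{1,\jb v/r\}^k(1+t\jb v^\gm)^{-N}.
\end{gather*}
Use \eqref{tail1} with $\kappa_0=0$ at radius $r$, multiply by $r^{s-3}$ and
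integrate over $r\ge\rho$. This gives
\[
\int_{\jb v\ge2\rho}(f(t)+F)\jb v^s\dd v
\le C\int\frac{f_0\jb v^s}{(1+t\jb v^\gm)^N}\dd v+C\rho^{-s}.
\]
Since $|h|\le2\sqrt F|g|+g^2$, we also have
$\int_{\jb v\le2\rho}|h|\jb v^s\dd v\le C\sqrt{H(t)}+C\rho^sH(t)$. Choose
$\rho^s=(\vep_N(0)/\vep_N(t))^{1/2}$ and apply \eqref{upper}. The resulting bound
is uniform in time, and it tends to $0$ by dominated convergence.
\end{proof}

We turn to Theorem \ref{thm3}, and assume (C$_0$) and $\gm>-3$ until its proof is
complete. With ${\rm d}\omega_v=B(W/m)\dd\sg\dd v_*$, define
\begin{gather*}
Lu=\int\Dt u\dd\omega_v=Ku-\nu u,\qquad\nu(v)=\int\dd\omega_v,\\
Ku=\int(u'+u_*'-u_*)\dd\omega_v,\qquad K^+u=\int(u'+u_*'+u_*)\dd\omega_v.
\end{gather*}
We have $W/m\asymp F_*$ and $\jb{v'},\jb{v_*'}\le\jb v\jb{v_*}$. Hence, for
$p\ge0$,
\begin{equation}\label{K}
\nu\ge c\jb v^\gm,\qquad\int\jb{v_*}^p\dd\omega_v\le C_p\jb v^\gm,\qquad
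K^+\jb\cdot^p\le C_p\jb v^{p+\gm}.
\end{equation}
Thus $L$ is bounded on the Banach space $\jb v^2L^\infty$. On this space
\begin{equation}\label{sym}
\int mu_1Lu_2\dd v=-\frac14\int BW\Dt u_1\Dt u_2\dd\mu.
\end{equation}
We split $L$ into a dissipative part and a regularizing part, in the manner of
\cite{Mo,GMM}.

\begin{lemma}\label{semigroup}
If $|u_0|\le\jb v^2$ and $\int mu_0\,(1,v,|v|^2)\dd v=0$, then
\[
|e^{tL}u_0|\le C\jb v^2(1+t\jb v^\gm)^{-2},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Take $k=4$. Lemma \ref{povzner}(1), with $v$ and $v_*$ exchanged if $|v_*|>|v|$,
and \eqref{doubling} give
$(\Dt\vp_R)_++2\vp_R(v_*)\le C\jb{v_*}^{10}\jb v^{-1}\vp_R(v)$. With Lemma
\ref{povzner}(3) on $\{\jb{v_*}\le2\}$ and \eqref{K}, we get for $\jb v\ge200$
\[
(K^+-\nu)\vp_R=\int\big(\Dt\vp_R+2\vp_R(v_*)\big)\dd\omega_v
\le\big(C\jb v^{\gm-1}-c\jb v^\gm\one_{\{\jb v\le R\}}\big)\vp_R.
\]
Fix $\Ld\ge\max\{200,2C/c\}$. Let $K_2$ and $K_2^+$ be the parts of $K$ and $K^+$
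that come from
\[
\jb v\le\Ld,\qquad|v_*|\le j,\qquad|z|\ge1/j,\qquad\sin\theta\ge1/j,\qquad
b^*(\cos\theta)\le j,
\]
and put $K_1=K-K_2$, $K_1^+=K^+-K_2^+$. By \eqref{doubling}, the values of $\vp_R$
at $v',v_*',v_*$ are at most $\jb{v_*}^{10}\vp_R(v)$. So we can fix $j$,
independent of $R$, such that $K_1^+\vp_R\le\frac12\nu\vp_R$ for $\jb v\le\Ld$.
Then, for all $v$ and all $R\ge\Ld$,
\[
(K_1^+-\nu)\vp_R\le\big(C_1R^{\gm-1}-cR^\gm\one_{\{\jb v\le R\}}\big)\vp_R.
\]
Let $R(t)^{|\gm|}=\Ld^{|\gm|}+c_0t$ with $c_0$ small, and let $p_0=8/|\gm|>2$. By
\eqref{dR}, the function
\[
\Psi(t)=\exp\Big(C_1\int_0^tR^{\gm-1}\dd\tau\Big)\vp_{R(t)}
\asymp\jb v^2(1+t\jb v^\gm)^{-p_0}
\]
satisfies $\p_t\Psi\ge(K_1^+-\nu)\Psi$. The semigroup $e^{t(K_1^+-\nu)}$ is
positive and dominates $e^{t(K_1-\nu)}$. Therefore $|w|\le\jb v^2$ implies
$|e^{t(K_1-\nu)}w|\le C\Psi(t)$.

Put $u(t)=e^{tL}u_0$ and $y(t)^2=\int mu(t)^2\dd v$. By \eqref{cv2},
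$|K_2u|\le Cy$. Duhamel's formula now gives
\begin{equation}\label{duhamel}
|u(t)|\le C\Psi(t)+C\int_0^t\Psi(t-\tau)y(\tau)\dd\tau.
\end{equation}
By \eqref{sym}, $y$ is nonincreasing and the moments $\int mu\,(1,v,|v|^2)\dd v$
remain zero. So \eqref{duhamel} yields $|u(t)|\le C\jb v^{2+|\gm|}$. For every
$n\ge1$, H\"older's inequality, Lemma \ref{coercive} and \eqref{sym} then give
\[
y^{2+2/n}\le\Big(\int mu^2\jb v^{n|\gm|}\dd v\Big)^{1/n}\int mu^2\jb v^\gm\dd v
\le-C_n\frac{\rm d}{{\rm d}t}y^2.
\]
Thus $y(t)\le C_n(1+t)^{-n/2}$. Since $\Psi(t-\tau)\le C(1+\tau)^{p_0}\Psi(t)$,
\eqref{duhamel} gives $|u(t)|\le C\Psi(t)$.
\end{proof}

\begin{lemma}\label{nonlinear}
There is $a>0$ such that, for all $f\in\cX$, the remainder
$\Pi_2=\Pi(f)-W\Dt(h/m)$ satisfies $\int B|\Pi_2|\dd\mu\le C\|h\|_{L^1}^{1+a}$.
\end{lemma}

\begin{proof}
Expand \eqref{cubic}. The remainder consists of terms bounded by
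$C(|hh_*|+|h'h_*'|)$, and of $hh'(F_*-F_*')$ with its three images (up to sign)
under the collision symmetries. Hence
\[
\int B|\Pi_2|\dd\mu\le C\int B|hh_*|\dd\mu+C\int B|hh'||F_*-F_*'|\dd\mu.
\]
Since $|h|\le1$, we have $\int|v-w|^\gm|h(w)|\dd w\le C\|h\|_{L^1}^{1+\gm/3}$. Let
$0<\eta\le1$. By \eqref{cv}, the first integral and the part $\theta\ge\eta$ of the
second are at most $C\eta^{-3}\|h\|_{L^1}^{2+\gm/3}$. For $\theta<\eta$ we use
$|h'|\le1$ and
\[
|F_*-F_*'|\le C(\eta|z|)^{|\gm|/6}\big(\sqrt{F_*}+\sqrt{F_*'}\big).
\]
By \eqref{cv} for $v_*'$, this part is at most $C\eta^{|\gm|/6}\|h\|_{L^1}$. It
remains to optimize in $\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Write $\vep=\vep_N$. Fix $0<a_1<\min\{a/10,1/(4N)\}$ and $k\ge3$ with
$2k\ge N|\gm|$ and $(2k-4)a_1\ge1$. For large $T$ put $\rho=\vep(T)^{-a_1}\ge1$.
By Proposition \ref{tail} and \eqref{upper},
\begin{equation}\label{apriori}
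\int|h(t)|\vp_\rho\dd v\le C\vep(T),\qquad\|h(t)\|_{L^1}\le C\sqrt{\vep(T)},
\qquad T/2\le t\le T.
\end{equation}
Let $u_T$ be $\jb v^2\operatorname{sgn}h(T)$ minus its orthogonal projection in
$L^2(m\dd v)$ onto the collision invariants. Then $|u_T|\le C\jb v^2$ and
$\int h(T)u_T\dd v=\|h(T)\|_{L^1_2}$. Put
\[
u(t)=e^{(T-t)L}u_T,\qquad u_1=u\one_{\{\jb v\le\rho\}},\qquad u_2=u-u_1,
\]
and $\psi(t)=\rho^2(1+(T-t)\rho^\gm)^{-2}$. Testing Eq.(BFD) with the bounded
function $u_1$ gives
\begin{gather*}
\frac{\rm d}{{\rm d}t}\int hu_1\dd v=\int h\,\Xi\dd v+\int B\Pi_2u_1\dd\mu,\\
\Xi=Lu_1-\one_{\{\jb v\le\rho\}}Lu
=\one_{\{\jb v>\rho\}}Ku_1-\one_{\{\jb v\le\rho\}}Ku_2.
\end{gather*}
By Lemma \ref{semigroup}, $|u_1|\le C\psi$ and
$|u_2|\le C\psi\,(\jb v/\rho)^{2k+2+|\gm|}$. So \eqref{K} yields
$|\Xi|\le C\psi\rho^{\gm-2}\vp_\rho$. We also have
\[
\int_{T/2}^T\psi\dd t\le\rho^{2+|\gm|},\qquad\psi(T/2)\le4\rho^8T^{-2},\qquad
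|u_2(T)|\le C\vp_\rho.
\]
Integrating over $[T/2,T]$ and using \eqref{apriori} and Lemma \ref{nonlinear}, we
find
\[
\|h(T)\|_{L^1_2}\le C\vep(T)
+C\big(\rho^8T^{-2}+\rho^5\vep(T)^{a/2}\big)\sup_{T/2\le t\le T}\|h(t)\|_{L^1}.
\]
The bracket tends to $0$ as $T\to\infty$, by \eqref{eps} and the choice of $a_1$.
With $M(T)=\sup_{t\le T}\|h(t)\|_{L^1_2}/\vep(t)$, we get
$\|h(T)\|_{L^1_2}/\vep(T)\le C+\frac12M(T)$ for all large $T$. Hence $M$ is
bounded.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Choose $N>\alpha$ as allowed in Theorem \ref{thm1}, and let
$M(t)=\sup_{r\le t}r^\alpha\cT(r)$. Then
\[
\vep_N(t)\le\int f_0\jb v^2\min\Big\{1,\frac{\jb v^{|\gm|}}t\Big\}^N\dd v
=\frac N{t^N}\int_0^tr^{N-1}\cT(r)\dd r\le\frac{N}{N-\alpha}M(t)\,t^{-\alpha}.
\]
If $M$ is bounded, the upper bounds follow from \eqref{upper} and Theorem
\ref{thm3}. Conversely, suppose that $H(f(t))$ or $\|f(t)-F\|_{L^1_2}$ is
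$O(t^{-\alpha})$. Then \eqref{lower} with $\eta=(N-\alpha)/(2N)$ gives
$r^\alpha\cT(r)\le C+\frac12M(r)$ for $r\ge\Ld$, so $M$ is bounded. Finally, if
$\cT(t)\asymp t^{-\alpha}$, choose $\eta$ with $\eta\vep_N\le\cT/2$ on
$[1,\infty)$ and apply \eqref{lower}.
\end{proof}

\section{Appendix}

We list the ranges in which the usual kernels satisfy our assumptions.

{\bf 5.1.} The truncated Coulomb kernels of \cite{LL} are constant multiples of
\[
|z|^{-3}\frac{1+\cos^2\theta}{\sin^{2p}\theta}\qquad\text{and}\qquad
|z|^{-3}\frac{\cos^2\theta}{\sin^{2p}\theta}.
\]
They satisfy (A) with $\gm=-3$, and (C$_j$) exactly when $p<1+j/2$. Thus strong
convergence holds for every $p$ below the Rutherford value $2$. In the range
$p<3/2$ of \cite{LL}, the entropy rates of Corollary \ref{cor} hold for all
$\alpha>0$.

{\bf 5.2.} For the potential $|x|^{-\lambda}$, the weak-coupling kernel computed
in \cite[Appendix]{LL} is $|z|^{2\lambda-5}b(\cos\theta)$, with $b>0$ a.e.\ and
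$b\le C\sin^{2\lambda-6}\theta$. It is soft for $\lambda<5/2$ and satisfies
(C$_j$) for $\lambda>2-j/2$. So Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}
apply without truncation for $\lambda$ in $(1,\frac52)$, $(\frac32,\frac52)$ and
$(2,\frac52)$ respectively.

{\bf 5.3.} The classical kernel for the same potential has $\gm=1-4/\lambda$ and,
after symmetrization, $b\asymp\sin^{-2-2/\lambda}\theta$. Theorem \ref{thm1}
applies for $1<\lambda<4$, and (C$_1$) holds for $2<\lambda<4$.

\end{document}
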